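# Joint high-energy and Higgs-mass resummation in inclusive hadroproduction of Higgs plus jet

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a Higgs boson and a jet produced far apart in rapidity, with transverse momenta $p_H$ and $p_J$ below the Higgs mass $M$. We resum the logarithms of $M/p_J$ at next-to-next-to-leading accuracy together with the next-to-leading Balitsky–Fadin–Kuraev–Lipatov (BFKL) energy logarithms. The top-mass dependence is exact at leading power in $p_J^2/M^2$. Each azimuthal coefficient is a single Mellin integral, valid down to $p_H=0$. The Higgs mass shortens the BFKL ladder by $\ln(M/p_J)$ and, at small $p_H$, selects its intercept. In that limit we obtain all the leading-order azimuthal moments in closed form. The derivation assumes BFKL and transverse-momentum factorization, with multi-Reggeon exchange neglected.

## 1 Introduction

Reactions with two hard objects separated by a large rapidity interval contain energy logarithms, which the BFKL approach [1] resums in the leading (LLA) and next-to-leading (NLA) approximations [2]. The oldest hadronic example is Mueller–Navelet dijet production [3], and the same method applies when one jet is replaced by a Higgs boson [4, 5]. Celiberto, Ivanov, Mohammed and Papa [6, 7] studied Higgs plus jet in a partial NLA. They found a stable series for $p_H\sim p_J$, attributed this to the large Higgs mass, and noted that the rest of the $p_H$ spectrum needs several resummations at once.

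The next-to-leading order (NLO) Higgs impact factor has since been computed for an infinitely heavy top [8, 9] and used in a full NLA analysis of Higgs plus charm [10]. Its real part is known at physical top mass [11], and its two-loop virtual part for a heavy top [12]. In all these works the impact factor is kept at fixed order, although it contains $\alpha_s\ln^2(M^2/p_H^2)$.

The closest resummed result is that of Xiao and Yuan [13]. They treat nearly back-to-back configurations, and leave this double logarithm in their hard factor. Sudakov and small-$x$ logarithms have also been combined for untagged final states [14–17]. In particular, Hentschinski [17] computed in momentum space the one-loop coupling of the transverse-momentum-dependent gluon operator to a Reggeized gluon.

In this work the mass logarithms are resummed at next-to-next-to-leading logarithmic (NNLL) accuracy in the full NLA azimuthal coefficients. The new results are:

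- the one-loop Mellin coefficient for every conformal spin, Eqs. (18) and (20);
- the jointly resummed cross section, Eq. (23);
- its closed form at small $p_H$, Eqs. (26) and (27).

A by-product is the complete NLO impact factor at physical top mass, at leading power in $p_H^2/M^2$.

## 2 Theoretical Set Up

We consider

$$
{\rm proton}+{\rm proton}\to H(\vec p_H,y_H)+X+{\rm jet}(\vec p_J,y_J),\qquad \Delta Y=y_H-y_J\gg1 .
$$

With $\varphi=\varphi_H-\varphi_J-\pi$, the azimuthal coefficients are defined by

$$
\frac{d\sigma}{dy_Hdy_J\,dp_H\,dp_J\,d\varphi_Hd\varphi_J}=\frac1{(2\pi)^2}\Big[\mathcal C_0+2\sum_{n\ge1}\mathcal C_n\cos n\varphi\Big]. \tag{1}
$$

Let $x_H,x_J$ be the longitudinal fractions of the two objects and $\bar\alpha=\alpha_sN_c/\pi$. We set

$$
\ell=\ln\frac{M^2}{p_J^2},\qquad \eta=\bar\alpha(p_J)\,\ell,\qquad Y=\ln\frac{x_Hx_Js}{M^2}\simeq\Delta Y-\frac\ell2 . \tag{2}
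$$

We expand in $\alpha_s$ at fixed $\bar\alpha Y$ and fixed $0<\eta<1$, for $p_H\lesssim p_J$. Powers of $p_J^2/M^2$, $p_J^2/m_t^2$ and $e^{-Y}$ are dropped. For $20<p_J<60$ GeV, as in [6], $\eta$ lies between about $0.5$ and $0.2$.

We use the constants

$$
\bar\beta=\frac{11}{6}-\frac{n_f}{3N_c},\qquad \kappa=\frac{67}{18}-\frac{\pi^2}{6}-\frac{5n_f}{9N_c},
$$

and, with $m=n/2$, the functions

$$
\chi_n(\gamma)=2\psi(1)-\psi(\gamma+m)-\psi(1-\gamma+m),\qquad
h_n(\gamma)=e^{2\gamma\gamma_E}\frac{\Gamma(\gamma+m)}{\Gamma(1-\gamma+m)} .
$$

They satisfy $h_n'=-\chi_nh_n$. The vector $\vec b$ is conjugate to $\vec p_H$, and

$$
\mu_b=2e^{-\gamma_E}/b,\qquad \tau=\ln(p_J^2/\mu_b^2),\qquad L=\ln(M^2/\mu_b^2)=\ell+\tau .
$$

Below, $d\sigma$ stands for $d\sigma/(dy_Hd^2p_H\,dy_Jd^2p_J)$. The derivation rests on two factorization formulas.

### High-energy factorization

In the NLA [6, 9],

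$$
d\sigma=\sigma_0\,x_H\int d^2q\;\phi(\vec p_H,\vec q)\,U(\vec q),\qquad \sigma_0=\frac{\alpha_s^2|\mathcal F|^2}{1024\pi v^2}. \tag{3}
$$

Here $\mathcal F$ is the on-shell top-loop form factor, equal to $4/3$ for $m_t\to\infty$. The function $\phi$ is the Higgs impact factor divided by $q^2$, normalized to $f_g(x_H)\delta^2(\vec p_H-\vec q)$ at Born level. The function $U$ is the Green's function convolved with the jet impact factor.

Each impact factor depends on the energy scale $s_0$ through a term $\frac12\bar\alpha\chi_n\ln s_0$. Within the NLA we may therefore take $s_0=p_J^2$ for the jet and $s_0=M^4/p_J^2$ for the Higgs, and use their geometric mean $M^2$ in the Green's function. Then $U$ depends on $M$ only through $Y$. We write

$$
U(\vec q)=\frac1{\pi q^2}\sum_{n\in\mathbb Z}e^{in(\varphi_q-\varphi_J-\pi)}\int\frac{d\gamma}{2\pi i}\Big(\frac{q^2}{p_J^2}\Big)^{\gamma}u_{|n|}(\gamma),\qquad 0<{\rm Re}\,\gamma<1 . \tag{4}
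$$

With all scales equal to $p_J$, Eq. (18) of [6] gives

$$
u_n=u_B\,e^{Y\left[\bar\alpha\chi_n+\bar\alpha^2\bar\chi_n+\frac{\bar\beta}4\bar\alpha^2\chi_n\left(\frac{10}3-\chi_n\right)\right]}
\Big[1+\frac{\bar\beta}4\bar\alpha^2Y\chi_n'\,(1+\bar\alpha Y\chi_n)+\alpha_sj_n\Big], \tag{5}
$$

$$
u_B=\frac{\alpha_sx_J}{\pi^2p_J^2}\Big[C_Af_g(x_J)+C_F\sum_{q,\bar q}f_q(x_J)\Big].
$$

Here $\bar\chi_n$ is the NLO eigenvalue, and $j_n=[c_J^{(1)}/c_J]^*$ is the NLO jet correction [18] at $\gamma=\frac12+i\nu$. The $\chi_n'$ term is the running-coupling logarithm $\ln(q^2/p_J^2)$ of [6], integrated by parts in $\gamma$.

### Transverse-momentum factorization

For $Mb\gg1$ we use the gluon-fusion formula [19, 20], with the jet tagged among the fragments of the backward proton:

$$
\int d^2p_H\,e^{-i\vec p_H\cdot\vec b}\,d\sigma=\sigma_0\,H\,e^{-S(b)}\,x_H\big[F\,\mathcal D+G\,\mathcal D_\perp\big]. \tag{6}
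$$

In the hard scheme of [20], $\sigma_0$ and $H$ contain $\alpha_s(M)$, and

$$
H=1+\frac{\alpha_s}\pi H^{(1)},\qquad H^{(1)}=\frac{\pi^2}2C_A+c_t,\qquad
S(b)=\int_{\mu_b^2}^{M^2}\frac{d\mu^2}{\mu^2}\Big[A\ln\frac{M^2}{\mu^2}+B\Big]. \tag{7}
$$

The constant $c_t$ is known for any $m_t$ [21] and tends to $11/2$ for a heavy top. The coefficients are $A=\bar\alpha(1+\bar\alpha\kappa/2+\dots)$ and $B=-\bar\alpha\bar\beta+\dots$. NNLL accuracy requires $A$ to three loops and $B$ to two [20, 22]. The forward proton enters through

$$
F=f_g+\frac{\alpha_sC_F}{2\pi}\sum_{q,\bar q}z\otimes f_q,\qquad G=\frac{\alpha_s}\pi\sum_aC_a\,\frac{1-z}z\otimes f_a , \tag{8}
$$

evaluated at $x_H$ and $\mu_b$, with $C_g=C_A$ and $C_q=C_F$.

The functions $\mathcal D$ and $\mathcal D_\perp$ are the unpolarized and linearly polarized gluon distributions of the backward proton with the jet tagged, that is, fracture functions [23]. They do not depend on $m_t$. They depend on $M$ only through the gluon momentum fraction $M^2/(x_Hs)=x_Je^{-Y}$.

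The tag does not affect the vertex at the scale $M$. Nor does it affect $S$, which follows from operator renormalization and is independent of the external states. It can spoil the cancellation of spectator rescattering [24]. One such exchange gives only a phase, so this effect is expected at relative order $\alpha_s^2$, like the multi-Reggeon terms already absent from (3). We do not prove this to all orders, and we take (6) as an assumption.

At fixed large $L$, Eqs. (3) and (6) describe the same cross section. Comparing them determines $\mathcal D$ in the NLA and $\mathcal D_\perp$ in the LLA, which suffices because $G=O(\alpha_s)$. Since neither function depends on $m_t$, we can make the comparison for a heavy top.

### Real corrections

Write $\vec p=\vec p_H$. The emitted parton has transverse momentum $\vec r=\vec q-\vec p$ and carries a fraction $1-z$ of the incoming momentum. For $p,q\ll M$ two regions contribute.

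For $1-z\gg p^2/M^2$ the emission is an ordinary initial-state splitting, given explicitly in [9].

For $a\equiv(1-z)M^2\sim p^2$ the incoming gluon acts as a Wilson line $W$ along $x^+$. The Higgs then couples to the operator $W^\dagger F_{+i}W$. Its emission vertex is the dilute limit of the one found by Balitsky and Tarasov [16], and we derive it directly.

In the gauge $A^+=0$, take a Reggeon field $A^-=R\,e^{-iq^-x^++i\vec q\cdot\vec x}$ and an outgoing gluon $A_i=E\,\varepsilon_ie^{ir\cdot x}$, where $R$ and $E$ are colour matrices. The linearized Yang–Mills equations in this background are

$$
(2\partial_-D_+-\partial_\perp^2)A_i=0,\qquad \partial_-\,\delta A^-=\partial_iA_i .
$$

The rescattered wave has amplitude $-2r^+g[R,E]\varepsilon_i/(a+p^2)$, where $a=2r^+(q^--r^-)$. In units of $ig[R,E]\varepsilon_j$, the part of the operator bilinear in $R$ and $E$ is

$$
V_{ij}=\frac{a\delta_{ij}+2p_ip_j}{a+p^2}-\delta_{ij}+\frac{r^2\delta_{ij}-2r_ir_j}{a+r^2}+\frac{2q_ir_j}{r^2}. \tag{9}
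$$

The four terms come, in order, from the rescattered wave, the commutator in $F_{+i}$, the Reggeon in $W$, and the emitted gluon in $W$. The vertex vanishes at $q=0$, as gauge invariance requires.

The emission density is $\frac{\bar\alpha}\pi\frac{da}a\frac{V_{ij}V_{ij}}{4q^2}$. Let $u=p^2/(a+p^2)$ and $w=r^2/(a+r^2)$, and let $\theta$ be the angle between $\vec p$ and $\vec r$. Squaring (9) gives

$$
\frac{V_{ij}V_{ij}}{4q^2}=\frac1{r^2}+\frac1{2q^2}\Big[\frac{q^2-p^2}{r^2}(u-w)+2u(1-w)\cos2\theta-u(1-u)-w(1-w)\Big]. \tag{10}
$$

The bracket vanishes for $a\to0$ and for $a\to\infty$. The term $1/r^2$ thus matches the BFKL kernel at one end and the soft limit of the splitting at the other. Integrating the rest with $\int_0^\infty da/a$ gives

$$
\Delta(\vec p,\vec q)=\frac1{2q^2}\Big\{\Big[\frac{q^2-p^2}{r^2}+\frac{2p^2\cos2\theta}{p^2-r^2}\Big]\ln\frac{p^2}{r^2}-2\Big\}. \tag{11}
$$

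This is integrable at $r=0$, so it is needed only in four dimensions.

The definition of the impact factor [9] imposes $1-z>r^2/s_\Lambda$ and subtracts $\frac{\bar\alpha f_g}{2\pi r^2}\ln\frac{s_\Lambda^2}{s_0r^2}$. The cutoff $s_\Lambda$ cancels. Adding the two regions and counting their overlap once, we obtain

$$
\phi_{\rm real}=\frac{\bar\alpha f_g}\pi\Big[\frac{1}{2r^2}\ln\frac{s_0}{r^2}+\Delta\Big]
+\frac1{\pi r^2}\Big[\frac{\alpha_s}{2\pi}\sum_a\hat P_{ga}\otimes f_a+G\cos2(\varphi_r-\varphi_q)\Big]. \tag{12}
$$

Here $\hat P$ is the plus-prescribed DGLAP kernel without its $\delta(1-z)$ term. In $4-2\epsilon$ dimensions $\hat P_{gq}$ includes the term $-\epsilon C_Fz$.

### Virtual correction and sum

After coupling renormalization, the virtual correction of [9] relative to the Born term is

$$
\frac{\bar\alpha}2\Big\{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Big(\frac{\mu^2}{q^2}\Big)^{\epsilon}\Big[-\frac1{\epsilon^2}+\frac{\bar\beta+\ln(s_0/q^2)}\epsilon+2\,{\rm Re\,Li}_2\Big(1+\frac{M^2}{q^2}\Big)+\frac{\pi^2}2+\kappa+\frac{11}{N_c}\Big]-\frac{2\bar\beta}\epsilon\Big\}. \tag{13}
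$$

We pass to $b$ space, set $\mu=\mu_b$, and define $\lambda=\ln(q^2/\mu_b^2)$ and $L_0=\ln(s_0/\mu_b^2)$. For $q\ll M$ we have $2\,{\rm Re\,Li}_2\to\frac{2\pi^2}3-(L-\lambda)^2$. The Fourier transforms follow from

$$
\int\frac{d^{2-2\epsilon}r}{\pi^{1-\epsilon}}\frac{e^{i\vec r\cdot\vec b}}{(r^2)^{1+\rho}}=\Big(\frac{b^2}4\Big)^{\epsilon+\rho}\frac{\Gamma(-\epsilon-\rho)}{\Gamma(1+\rho)}
$$

and its derivative at $\rho=0$. In units of $\frac{\bar\alpha}2f_ge^{-i\vec q\cdot\vec b}$, Eq. (13) and the first term of (12) give, respectively,

$$
-\frac1{\epsilon^2}+\frac{L_0-\bar\beta}\epsilon+\frac{\lambda^2}2-\lambda L_0-\bar\beta\lambda-(L-\lambda)^2+\frac{13\pi^2}{12}+\kappa+\frac{11}{N_c},
$$

$$
\frac1{\epsilon^2}-\frac{L_0}\epsilon-\frac{\pi^2}{12}.
$$

Our choice of $s_0$ means $L_0=2L-\tau$, so their sum is

$$
-\frac{\bar\beta}\epsilon-L^2+\pi^2+\frac{11}{N_c}+\kappa-\bar\beta\lambda-\frac{\lambda^2}2+\lambda\tau . \tag{14}
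$$

The remaining pole combines with that of the $\hat P$ term into the full DGLAP kernel and is absorbed into $f_g$. The $O(\epsilon)$ part of $\hat P_{gq}$ turns $f_g$ into $F$. The last term of (12) becomes $-G\cos2(\varphi_q-\varphi_b)\,e^{-i\vec q\cdot\vec b}$.

The term $L\lambda$ has cancelled in (14). The only $M$ dependence left is $-L^2$, and $-L^2+\pi^2+11/N_c$ is exactly the one-loop expansion of $\sigma_0He^{-S}$ in terms of $\alpha_s(\mu_b)$. This verifies (6) at one loop and gives

$$
\mathcal D=\int d^2q\,U(\vec q)\,T,\qquad \mathcal D_\perp=-\int d^2q\,U(\vec q)\cos2(\varphi_q-\varphi_b)\,e^{-i\vec q\cdot\vec b}, \tag{15}
$$

$$
T=e^{-i\vec q\cdot\vec b}\Big[1+\frac{\bar\alpha}2\Big(\kappa-\bar\beta\lambda-\frac{\lambda^2}2+\lambda\tau\Big)\Big]+\bar\alpha\int\frac{d^2p}\pi\,e^{-i\vec p\cdot\vec b}\Delta(\vec p,\vec q). \tag{16}
$$

The function $T$ is the counterpart of the coefficient of [17], in the scheme used for the jet vertex. As a check, for $s_0=M^2$ and $qb\gg1$, where $\Delta$ is power suppressed, the same sum reproduces the logarithms in Eq. (21) of [13].

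### Projection onto the BFKL eigenfunctions

We use

$$
\int\frac{d^2q}{\pi q^2}\Big(\frac{q^2}{\mu_b^2}\Big)^{\gamma}e^{in\varphi_q-i\vec q\cdot\vec b}=(-i)^ne^{in\varphi_b}h_n(\gamma). \tag{17}
$$

Each factor of $\lambda$ acts as $\partial_\gamma$ on $h_n$, so $\lambda\to-\chi_n$ and $\lambda^2\to\chi_n^2-\chi_n'$. The cosine in (15) shifts $n$ by $\pm2$. Relative to the Born term, $\mathcal D$ and $\mathcal D_\perp$ therefore acquire the factors $1+\bar\alpha(t_n-\tau\chi_n/2)$ and $g_n$, with

$$
t_n=\frac\kappa2+\frac{\bar\beta}2\chi_n-\frac{\chi_n^2-\chi_n'}4+\delta_n,\qquad
g_n=\frac{h_{n+2}+h_{n-2}}{2h_n}=\frac{m^2-\gamma(1-\gamma)}{m^2-(1-\gamma)^2}. \tag{18}
$$

Here $\delta_n=\int\frac{d^2q}\pi(q^2)^{\gamma-1}e^{in\varphi_q}\Delta$, evaluated at $\vec p=(1,0)$. This integral converges for $0<{\rm Re}\,\gamma<1$.

We compute it term by term by analytic continuation. In complex notation, for integer $c-\bar c$ and $d-\bar d$,

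$$
\int\frac{d^2q}\pi\,q^{c-1}\bar q^{\,\bar c-1}(1-q)^{d-1}(1-\bar q)^{\bar d-1}=\frac{\Gamma(c)\Gamma(d)\Gamma(1-\bar c-\bar d)}{\Gamma(1-\bar c)\Gamma(1-\bar d)\Gamma(c+d)} .
$$

In particular,

$$
\mathcal B_\gamma(\zeta)\equiv\int\frac{d^2q}\pi\frac{(q^2)^{\gamma-1}e^{in\varphi_q}}{(r^2)^\zeta}=\frac{\Gamma(\gamma+m)\,\Gamma(1-\zeta)\,\Gamma(\zeta-\gamma+m)}{\Gamma(1-\gamma+m)\,\Gamma(\zeta)\,\Gamma(1+\gamma+m-\zeta)}. \tag{19}
$$

The last term of (11) is scaleless and gives zero.

The first term gives $\frac12\partial_\zeta(\mathcal B_\gamma-\mathcal B_{\gamma-1})$ at $\zeta=1$. To evaluate it we use

$$
\mathcal B_\gamma(1-\rho)=\frac1\rho+\chi_n+\frac\rho2(\chi_n^2+\chi_n')+\dots,\qquad
\chi_n(\gamma-1)=\chi_n(\gamma)+\frac{2(1-\gamma)}{m^2-(1-\gamma)^2}.
$$

The result is $[(1-\gamma)\chi_n-\frac12]/[m^2-(1-\gamma)^2]$.

In the second term we insert

$$
2\cos2\theta=\frac r{\bar r}+\frac{\bar r}r,\qquad \frac{\ln r^2}{r^2-1}=\int\frac{d\zeta}{2\pi i}\frac{\pi^2}{\sin^2\pi\zeta}\,(r^2)^{-\zeta},\qquad {\rm Re}\,\zeta=\tfrac12 .
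$$

With $\sigma=\zeta-\gamma$, the $q$ integrals of $r/\bar r$ and $\bar r/r$ equal $\frac{1-\zeta}\zeta\,\frac{\mathcal B_\gamma(\zeta)}{m^2-(1-\gamma)^2}$ times $(m+\sigma)(m+\sigma+1)$ and $(m-\sigma)(m-\sigma-1)$, respectively. They converge for $1<{\rm Re}\,\gamma<\frac32$. Their sum has no pole in $\sigma$ for ${\rm Re}\,\sigma>-1$, so the $\zeta$ contour is unchanged when we continue to $0<{\rm Re}\,\gamma<1$. Hence

$$
\delta_n(\gamma)=\frac{(1-\gamma)\chi_n(\gamma)-\frac12+I_n(\gamma)}{m^2-(1-\gamma)^2},
$$

$$
I_n(\gamma)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\zeta}{2\pi i}\,\frac{\pi^2}{\sin^2\pi\zeta}\,\frac{1-\zeta}\zeta\,\big[m^2+\sigma(\sigma+1)\big]\,\mathcal B_\gamma(\zeta). \tag{20}
$$

The integral converges exponentially. It can be checked in two ways, using the moments $1,\frac12,\frac16$ of $1,\zeta,\zeta^2$ with the weight $\pi^2/\sin^2\pi\zeta$.

- For $n=0$ and $\gamma\to0$ one finds $I_0\to5/(6\gamma)$, so $\delta_0\to-11/(6\gamma)$. This is the residue required by the gluon splitting function, $\int_0^1dz\,[(1-z+z^2)^2-1]/[z(1-z)]=-11/6$.
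- For $n=1$ one has $\chi_1(\frac12)=0$ and $I_1(\frac12)=\frac12$. The apparent pole at $\gamma=\frac12$ therefore cancels, as it must.

## 3 Analytic results

### The resummed coefficients

Define the Bessel-weighted moments $B_n(b)=\int d^2p_H\,J_n(bp_H)\cos n\varphi\;d\sigma$. Equations (4), (6), (15) and (18) give

$$
B_n(b)=\sigma_0He^{-S(b)}x_H\int\frac{d\gamma}{2\pi i}\,e^{-\gamma\tau}h_nu_n\Big\{F\Big[1+\bar\alpha\Big(t_n-\frac\tau2\chi_n\Big)\Big]+G\,g_n\Big\}, \tag{21}
$$

and $\mathcal C_n=2\pi p_Hp_J\int_0^\infty b\,db\,J_n(bp_H)B_n(b)$.

The $b$ integral can be done analytically, by the expansion used for inclusive spectra in [25]. We start from $dS/d\tau=A(\mu_b)L+B(\mu_b)$ and $\bar\alpha(\mu_b)=\bar\alpha(1+\bar\alpha\bar\beta\tau/2+\dots)$, where from now on $\bar\alpha=\bar\alpha(p_J)$. Then

$$
e^{-S(b)}F(\mu_b)=e^{-S_J}F(p_J)\,e^{-\eta\tau}\big[1-\bar\alpha(c_1\tau+c_2\tau^2)+O(\alpha_s^2)\big], \tag{22}
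$$

where $S_J$ is $S$ at $\mu_b=p_J$ and

$$
c_1=\frac{\eta\kappa}2-\bar\beta+\Pi,\qquad c_2=\frac12+\frac{\bar\beta\eta}4,\qquad \Pi=\frac{\sum_aP_{ga}\otimes f_a}{2N_cf_g}.
$$

The inverse of (17) is

$$
\int_0^\infty b\,db\,J_n(bp_H)\,e^{-(\gamma+\eta)\tau}=\frac2{p_H^2}\,\frac{(p_H^2/p_J^2)^{\gamma+\eta}}{h_n(\gamma+\eta)},
$$

and each power of $\tau$ acts on it as $-\partial_\eta$. This gives our main result:

$$
\boxed{\;\mathcal C_n=4\pi\frac{p_J}{p_H}\,\sigma_0He^{-S_J}x_HF\int\frac{d\gamma}{2\pi i}\,u_n(\gamma)\,\frac{h_n(\gamma)}{h_n(\gamma+\eta)}\Big(\frac{p_H^2}{p_J^2}\Big)^{\gamma+\eta}W_n(\gamma)\;} \tag{23}
$$

with $0<{\rm Re}\,\gamma<1-\eta$ and

$$
W_n=1+\frac GF\,g_n(\gamma)+\bar\alpha\Big\{t_n(\gamma)+\Big[c_1+\frac{\chi_n(\gamma)}2\Big]\Lambda-c_2\big[\Lambda^2+\chi_n'(\gamma+\eta)\big]\Big\},
$$

$$
\Lambda=\ln\frac{p_H^2}{p_J^2}+\chi_n(\gamma+\eta). \tag{24}
$$

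The functions $F$, $G$ and $\Pi$ are evaluated at the scale $p_J$. Near $p_H=p_J$ the formula is understood after integration over a bin. Setting $\eta=0$, $S_J=0$ and $Y=\Delta Y$ at lowest order recovers the LLA of [6], including its normalization.

The omitted terms are of order $\alpha_s^2$ relative to $\mathcal C_0$, and this remains true as $p_H\to0$. Indeed, higher orders only add powers of $\tau$ and infrared-finite Mellin coefficients, which are analytic for $0<{\rm Re}\,\gamma<1$. Each omitted term is therefore an $\eta$ derivative of an integral of the form (23). We can move its contour up to ${\rm Re}\,\gamma=1-\varepsilon$, crossing at most the pole at $\gamma=1-\eta$. The term is then bounded by a constant times $p_H$, which is how $\mathcal C_0$ itself behaves.

### Small Higgs transverse momentum

Without the mass resummation, the LLA for $\mathcal C_0/p_H$ diverges as $p_H\to0$, like $\exp\big[2\sqrt{\bar\alpha Y\ln(p_J^2/p_H^2)}\big]$. Consider instead the leading order of (23), where $W_n=1$, $u_n=u_Be^{\bar\alpha Y\chi_n}$ and

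$$
\frac{h_n(\gamma)}{h_n(\gamma+\eta)}=e^{-2\eta\gamma_E}\,\frac{\Gamma(\gamma+m)\,\Gamma(1+m-\eta-\gamma)}{\Gamma(1+m-\gamma)\,\Gamma(\gamma+\eta+m)}. \tag{25}
$$

This factor represents the convolution of $U(\vec q)$ with a positive multiple of $|\vec p_H-\vec q\,|^{2\eta-2}$. The leading-order cross section is therefore positive.

For $p_H<p_J$ we move the contour to the right, bending its ends to the right to make the integral absolutely convergent. The first singularity is the simple pole of (25) at $\gamma=1+m-\eta$. It comes before the essential singularity of $u_n$ at $\gamma=1+m$. Its residue gives

$$
\mathcal C_n\simeq\mathcal N\Big(\frac{p_H}{p_J}\Big)^{n+1}\frac{\Gamma(1+n-\eta)}{n!\,\Gamma(\eta)}\,
e^{\bar\alpha Y\left[2\psi(1)-\psi(\eta)-\psi(1+n-\eta)\right]}, \tag{26}
$$

where $\mathcal N=4\pi\sigma_0\,e^{-S_J-2\eta\gamma_E}x_Hf_g\,u_B$. The remaining contour, at ${\rm Re}\,\gamma=1+m-\varepsilon$, is of relative order $(p_H^2/p_J^2)^{\eta-\varepsilon}$.

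Thus $\mathcal C_0/p_H$ is finite at $p_H=0$, as in the Parisi–Petronzio mechanism [26]. Its partonic growth with $Y$ has the exponent $\bar\alpha\chi_0(\eta)$, in place of the pomeron value $4\bar\alpha\ln2$. Varying $p_J/M$ therefore scans the BFKL eigenvalue along the real axis.

Taking ratios in (26) gives all the azimuthal moments:

$$
\boxed{\;R_{n0}=\frac{\mathcal C_n}{\mathcal C_0}\simeq\Big(\frac{p_H}{p_J}\Big)^n\prod_{j=1}^n\Big(1-\frac\eta j\Big)\exp\Big(-\frac{\bar\alpha Y}{j-\eta}\Big)\;} \tag{27}
$$

Equations (26) and (27) are leading-order asymptotic laws, with corrections given by (23). For $n\ge2$ these corrections can fall more slowly with $p_H$, because the NLO terms have additional poles. They are also enhanced by inverse powers of $\eta$. For $p_J$ near $M/2$, the $b$-space form (21), with a standard prescription at large $b$, is preferable.

### Stability and matching

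Expanding (23) to first order and restoring general scales gives the relative NLO correction to the Higgs impact factor of [6]:

$$
\begin{aligned}
\alpha_s\frac{c_H^{(1)}}{c_H}={}&\frac{\alpha_s}\pi H^{(1)}+\frac{F-f_g+Gg_n}{f_g}
+\bar\alpha\Big\{-\frac12\ln^2\frac{M^2}{p_H^2}+\frac{\chi_n}2\ln\frac{s_0}{p_H^2}-\frac{\chi_n^2+\chi_n'}4\\
&+\frac\kappa2+\delta_n+\bar\beta\Big(\ln\frac{\mu_R^2}{p_H^2}-\frac{\chi_n}2\Big)+\Pi\Big(\chi_n-\ln\frac{\mu_F^2}{p_H^2}\Big)\Big\}.
\end{aligned} \tag{28}
$$

This contains all real and virtual terms at physical top mass, at leading power in $p_H^2/M^2$. The negative double logarithm is absent from the partial NLO correction used in [6, 7]. A large Higgs mass therefore does not by itself stabilize the series, since the NLO correction grows without bound with $M/p_H$.

A precise form of stability does hold for the ratios $B_n(b)/B_0(b)$, where we borrow Bessel weighting from [27]. By (6), the factors $\sigma_0$, $H$ and $e^{-S}$ cancel in these ratios. At fixed $x_H$, $x_J$ and $Y$, the ratios are independent of $M$ and $m_t$ at leading power.

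Power corrections can be restored up to $p_H\sim M$ by additive matching. One adds to (23) the NLA result built from the impact factor of [9], and subtracts the same result built from the heavy-top limit of (28). The subtracted term has no large logarithms for $p_H\sim p_J\sim M$, where it cancels (23) to NLA accuracy, up to the top-mass dependence. For $p_{H,J}\ll M$ the added difference is power suppressed.

## 4 Conclusions

Assuming the factorization formulas (3) and (6), we have extended the BFKL description of Higgs plus jet to include NNLL resummation of the Higgs-mass logarithms, with the physical top mass. The result (23) is a single Mellin integral, like the formula it replaces, and it covers the low-$p_H$ region excluded in [6, 7]. The mass has three effects: it produces a Sudakov factor, shortens the ladder by $\ln(M/p_J)$, and shifts the Mellin variable by $\eta$. The last effect leads to the closed laws (26) and (27).

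We have not resummed the collinear and threshold logarithms of the tail $p_H\gg p_J$, nor the back-to-back logarithms treated in [13]. The top-mass dependence of the virtual correction beyond leading power remains unknown. A numerical study of (21) and (23) is left for future work.
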